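# Tight bounds for nonrepetitive colouring in terms of genus and maximum degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the maximum nonrepetitive chromatic number of a graph of Euler genus $g$ is $\Theta(g^{2/3})$. This answers an open problem from Wood's survey up to a constant factor; the previous upper bound was linear in $g$. The upper bound adapts the shortcut-edge and two-palette argument of Barát and Czap. We also prove that the maximum nonrepetitive chromatic number of a graph of maximum degree $\Delta$ is $(1+o(1))\Delta^2$, closing a logarithmic gap left in 2002. As a by-product, we show that the maximum queue number of a graph of Euler genus $g$ is $\Theta(\sqrt g)$.

## 1. Introduction

A sequence $v_1,\dots,v_{2t}$ of coloured vertices, with $t\ge1$, is *repetitive* if $v_i$ and $v_{t+i}$ have the same colour for all $i\le t$. The *nonrepetitive chromatic number* $\pi(G)$ is the least number of colours in a vertex colouring of $G$ with no repetitive path.

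### Previous results

**Genus.** Dujmović, Esperet, Joret, Walczak and Wood [5], using [4], proved that $\pi(G)\le 256\max\{2g,3\}$ for graphs of Euler genus $g$. Wood [19, Open Problem 5.8] asks for the maximum of $\pi$ over these graphs and records the lower bound $\Omega(g^{3/5}/\log^{1/5}g)$. Counting edges in the random graphs of [1] gives the better lower bound $\Omega(g^{2/3}/\log^{1/3}g)$.

**Degree.** Alon, Grytczuk, Hałuszczak and Riordan [1] showed that the maximum of $\pi$ over graphs of maximum degree $\Delta$ lies between $\Omega(\Delta^2/\log\Delta)$ and $O(\Delta^2)$. Dujmović, Joret, Kozik and Wood [6] improved the upper bound to $\Delta^2+O(\Delta^{5/3})$, even for list colourings. The lower-order terms were refined in [9, 16]. To my knowledge, the lower bound has not been improved.

**Queues.** Dujmović, Joret, Micek, Morin, Ueckerdt and Wood [7] proved that graphs of Euler genus $g$ have queue number $O(g)$. They asked whether $o(g)$ holds [7, Section 10], noting that complete graphs give $\Omega(\sqrt g)$.

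### New results

**Theorem 1.** There are constants $c,C>0$ such that, for every $g\ge1$, the maximum of $\pi(G)$ over graphs of Euler genus at most $g$ lies between $cg^{2/3}$ and $Cg^{2/3}$.

Both bounds are new. We do not optimise the constants.

**Theorem 2.** For every sufficiently large $\Delta$, some graph $G$ of maximum degree at most $\Delta$ satisfies
$$\pi(G)>\Delta^2-12\Delta^{19/10}.$$
Hence, by [6], the maximum of $\pi$ over graphs of maximum degree at most $\Delta$ is $(1+o(1))\Delta^2$. The same holds for the list version of $\pi$.

**Theorem 3.** Every graph of Euler genus at most $g$, where $g\geq1$, has queue number $O(\sqrt g)$. This is best possible up to a constant factor.

### Method

Barát and Czap [3] showed that 24 colours suffice to make all *facial* paths of a plane graph nonrepetitive. They give consecutive layers disjoint palettes, and they add a shortcut edge wherever a facial path leaves a layer and returns to it. A repetition then restricts to a repetition in a single augmented layer. A related device appears in [14].

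We apply this idea to all paths of a graph on a surface. After passing to a quotient, we split the graph into a core and a remainder of bounded treewidth. The core is chosen so that it has only $O(g)$ edges *even after all shortcuts are added*. It can therefore be coloured with $O(g^{2/3})$ colours.

Sections 3 and 4 prove the upper bound in Theorem 1, and Section 5 proves the lower bound. Section 6 proves Theorem 2 by a related random construction, and Section 7 proves Theorem 3.

## 2. Tools

Graphs are finite and simple. Euler genus does not increase under taking minors, and a graph with $m$ edges has Euler genus at most $2m$. By Euler's formula, an $n$-vertex graph of Euler genus at most $g$ has at most $3(n+g)$ edges, and at most $2(n+g)$ edges if it is bipartite.

The strong product $H\boxtimes P$ has vertex set $V(H)\times V(P)$. Two distinct vertices are adjacent when they are equal or adjacent in each coordinate.

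A *lazy walk* is a vertex sequence in which consecutive terms are equal or adjacent. A colouring is *strongly nonrepetitive* if every repetitive lazy walk $v_1,\dots,v_{2t}$ has $v_i=v_{t+i}$ for some $i$. Let $\pi^*(G)$ be the least number of colours in such a colouring. Then $\pi\le\pi^*$, and $\pi^*$ is monotone under subgraphs.

**Fact A** ([5]). If $H$ has treewidth at most $k$, then $\pi^*(H)\le4^k$. For every graph $H$ and path $P$, we have $\pi^*(H\boxtimes P)\le4\pi^*(H)$.

A path in a rooted tree is *vertical* if it is contained in a path starting at the root. The *quotient* of a vertex partition has the parts as vertices, two parts being adjacent if some edge joins them.

**Fact B** ([4], the case $d=3$ of the main partition lemma). Let $G$ triangulate a surface of Euler genus at most $g$, and let $T$ be a rooted spanning tree of $G$. Then $V(G)$ has a partition whose quotient has treewidth at most 3, such that one exceptional part (possibly empty) is a union of at most $2g$ vertical paths, and every other part is a union of at most three vertical paths.

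## 3. A core with few shortcuts

Král', Pekárková and Štorgel [12] obtained a structure similar to the next lemma in their work on twin-width. We derive the form we need from Fact B, using the bag-marking technique of protrusion decompositions (see [11]).

**Lemma 4.** Let $G$ have Euler genus at most $g$, where $g\ge1$. Then $G$ is isomorphic to a subgraph of $H\boxtimes P$, where $P$ is a path, $H$ has Euler genus at most $g$, and some set $Y\subseteq V(H)$ satisfies:

1. $|Y|\le146g$;
2. $H-Y$ has treewidth at most 11;
3. every component of $H-Y$ has at most 26 neighbours in $Y$.

*Proof.* By adding vertices and edges, we may assume that $G$ is a triangulation. Apply Fact B to a breadth-first spanning tree.

A union of $k$ vertical paths is a disjoint union of at most $k$ vertical paths. To see this, order the paths by increasing depth of their top vertices, and delete from each path the vertices of earlier ones. This removes an upper segment of the path.

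Split every part in this way, and contract each resulting path to obtain $H$. Then $H$ is a minor of $G$. Mapping each vertex to the pair (its path, its depth) embeds $G$ in $H\boxtimes P$.

Let $Z\subseteq V(H)$ be the set of vertices coming from the exceptional part. Then $|Z|\le2g$, and $H-Z$ has a tree-decomposition $(B_x:x\in V(S))$ with bags of size at most 12. Root the tree $S$.

Call a connected subgraph of $H-Z$ *rich* if it has at least three neighbours in $Z$. Contracting $k$ disjoint rich subgraphs gives a bipartite minor with $k+|Z|$ vertices and at least $3k$ edges. Thus $3k\le2(k+3g)$, and so $k\le6g$.

For each rich subgraph, the nodes whose bags meet it form a subtree of $S$. Disjoint subtrees come from disjoint subgraphs, so at most $6g$ of these subtrees are pairwise disjoint. Repeatedly choose a remaining subtree whose top node is deepest, mark that node, and discard all subtrees containing it. The chosen subtrees are pairwise disjoint. Hence at most $6g$ nodes are marked, and their bags meet every rich subgraph.

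Let $M$ be the closure of the marked set under lowest common ancestors, so $|M|\le12g$. Each component of $S-M$ has at most two neighbours in $M$. Indeed, it has at most one above it, and two below it would have their lowest common ancestor inside the component. Put
$$Y=Z\cup\bigcup_{x\in M}B_x .$$
Properties 1 and 2 follow immediately.

Let $K$ be a component of $H-Y$. It is not rich, so it has at most two neighbours in $Z$. The nodes whose bags meet $K$ lie in one component $S'$ of $S-M$. A neighbour of $K$ in $Y\setminus Z$ occurs both in a bag of $S'$ and in a bag of $M$. It therefore occurs in the bag of one of the at most two nodes of $M$ adjacent to $S'$. Thus $K$ has at most $2+24$ neighbours. ∎

For a graph $H$ and a set $Y\subseteq V(H)$, let $\mathcal N$ be the family of distinct neighbourhoods of components of $H-Y$. Define two graphs:

- $H_0$ is obtained from $H[Y]$ by adding, for each $A\in\mathcal N$, a vertex $x_A$ with neighbourhood $A$.
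- The *shortcut graph* $J$ is obtained from $H[Y]$ by making each $A\in\mathcal N$ a clique.

**Lemma 5.** For $H$ and $Y$ as in Lemma 4, both $H_0$ and $J$ have $O(g)$ edges.

*Proof.* Keeping and contracting one component for each $A\in\mathcal N$ shows that $H_0$ is a minor of $H$. Put $w=|Y|+g\le147g$. We count the members of $\mathcal N$ by size.

- At most $|Y|+1\le w$ have size at most one.
- Those of size two form the edges of a minor of $H$ on vertex set $Y$, so there are at most $3w$ of them.
- If $k$ have size at least three, the bipartite Euler bound gives $3k\le2(k+w)$, so $k\le2w$.

Thus $|\mathcal N|\le6w$, and $|E(H_0)|\le3(|Y|+6w+g)=21w$. Since $|A|\le26$ for every $A\in\mathcal N$, we have $\binom{|A|}2\le13|A|$. Hence $|E(J)|\le13|E(H_0)|$. ∎

## 4. The upper bound in Theorem 1

The next lemma is the Barát–Czap argument in the form we need.

**Lemma 6.** For every graph $H$ and set $Y\subseteq V(H)$, with shortcut graph $J$,
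$$\pi^*(H)\le\pi^*(J)+\pi^*(H-Y).$$

*Proof.* Colour $J$ and $H-Y$ strongly nonrepetitively, using disjoint palettes. Let $v_1,\dots,v_{2t}$ be a repetitive lazy walk in $H$. If it avoids $Y$, the colouring of $H-Y$ gives $v_i=v_{t+i}$ for some $i$.

Otherwise, delete all terms outside $Y$. Since the palettes are disjoint, $v_i$ survives exactly when $v_{t+i}$ does. The remaining sequence is therefore repetitive, with the same terms paired.

Two consecutive remaining terms are equal, or adjacent in $H$, or both adjacent to one component of $H-Y$. So the remaining sequence is a lazy walk in $J$, and again $v_i=v_{t+i}$ for some $i$. ∎

To colour $J$, we give high-degree vertices private colours, as in [2]. We colour the rest harmoniously by a standard greedy argument (compare [15]).

**Lemma 7.** If $J$ has at most $m$ edges, where $m\ge1$, then $\pi^*(J)\le7m^{2/3}+1$.

*Proof.* Put $d=m^{1/3}$. At most $2d^2$ vertices have degree greater than $d$. Give each of them a private colour, and let $J'$ be the subgraph induced by the other vertices. Degrees and distances below refer to $J'$.

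Colour $J'$ one vertex at a time, using $\lfloor5d^2\rfloor+1$ further colours. The *load* of a colour is the sum of the degrees of the vertices that currently have it. When colouring $v$, forbid:

- every colour of load greater than $d$;
- every colour already used within distance two of $v$;
- every colour appearing on a neighbour of some vertex $x$, where $x$ has the same colour as a coloured neighbour of $v$.

The first rule forbids at most $2m/d=2d^2$ colours and keeps all loads at most $2d$. The second forbids at most $d^2$ colours. The third forbids at most $d\cdot2d$. So a colour is always available.

The resulting colouring is proper. Moreover, distinct edges of $J'$ receive distinct unordered pairs of colours. The second rule distinguishes edges completed at the same step, and the third distinguishes them from edges completed earlier.

Let $v_1,\dots,v_{2t}$ be a repetitive lazy walk in $J$. If it uses a private colour, then $v_i=v_{t+i}$ for some $i$. So assume that it lies in $J'$.

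If $v_i\ne v_{i+1}$ for some $i<t$, then $v_iv_{i+1}$ and $v_{t+i}v_{t+i+1}$ are edges with the same pair of colours. They coincide, and $v_i=v_{t+i}$. Otherwise $v_1=v_t$. Then $v_{t+1}$ is equal or adjacent to $v_1$ and has the same colour, so $v_{t+1}=v_1$. ∎

Now let $G$ have Euler genus at most $g$. Fact A and Lemmas 4–7 give
$$\pi(G)\le\pi^*(G)\le4\pi^*(H)\le4\bigl(\pi^*(J)+4^{11}\bigr)=O(g^{2/3}).$$

## 5. The lower bound in Theorem 1

As in [1], we find two disjoint, identically coloured paths and join the end of one to the start of the other. To avoid losing a logarithmic factor, we build the graph mainly from random partitions into cliques.

**Proposition 8.** For every sufficiently large integer $r$, some graph $G$ has at most $17600r^3$ edges and $\pi(G)>20r^2$.

*Proof.* Put $n=40r^2$ and $s=\lceil n^{2/3}\rceil$. Choose independent, uniformly random maps $f_1,\dots,f_{10}:[n]\to[r]$. Join distinct $u,v\in[n]$ whenever $f_j(u)=f_j(v)$ for some $j$. Then add the edges of an independent binomial random graph $G(n,1/r)$, and call the result $G$.

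The *cells* of an ordered pair $(a,b)$ of distinct vertices are the ten triples $(j,f_j(a),f_j(b))$. There are $10r^2=n/4$ possible cells. We claim that, with positive probability, the following all hold.

**(a)** $G$ has at most $11n^2/r=17600r^3$ edges.

**(b)** Every two disjoint sets of $s$ vertices are joined by an edge.

**(c)** For $1\le x\le s$, every family of $x$ vertex-disjoint ordered pairs has more than $x$ distinct cells in total.

The expected number of edges is at most $11n^2/(2r)$, so (a) holds with probability at least $1/2$. Property (b) fails with probability at most $n^{2s}e^{-s^2/r}=o(1)$.

For (c), there are at most $n^{2x}$ families and at most $n^x$ sets of $x$ possible cells. The $10x$ cells of a fixed family are independent, because its pairs are vertex-disjoint. Each lies in a given set of $x$ cells with probability at most $x/r^2\le80n^{-1/3}$. Thus (c) fails with probability at most
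$$\sum_{x\ge1}\bigl(n^3\cdot80^{10}n^{-10/3}\bigr)^x=o(1).$$

Fix an outcome satisfying (a)–(c), and colour $G$ with at most $n/2$ colours. Pair up the vertices within each colour class, leaving at most one unpaired per class. This gives at least $n/4$ disjoint monochromatic pairs. Order each pair arbitrarily.

Let $F$ be the graph on these pairs in which two pairs are adjacent if they share a cell. If $(a,b)$ and $(a',b')$ are adjacent in $F$, then $aa'$ and $bb'$ are edges of $G$.

Different components of $F$ use disjoint sets of cells. If every component had at most $s$ pairs, then (c) would give more than $n/4$ cells, which is impossible. So some component has more than $s$ pairs.

Apply (b) to the first coordinates and the second coordinates of this component. We obtain pairs $(a,b)$ and $(a',b')$ in it, possibly equal, with $a'b\in E(G)$. Take a path $(a_1,b_1),\dots,(a_t,b_t)$ in $F$ from $(a,b)$ to $(a',b')$. Then
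$$a_1,\dots,a_t,b_1,\dots,b_t$$
is a repetitive path in $G$. Hence $\pi(G)>n/2=20r^2$. ∎

This graph has Euler genus at most $35200r^3$. Taking $r=\lfloor(g/35200)^{1/3}\rfloor$ proves the lower bound for large $g$. Decreasing $c$ covers the remaining values of $g$. Theorem 1 follows. ∎

## 6. Proof of Theorem 2

We now use a random graph with many more vertices than colours, and we use many overlapping monochromatic pairs. These pairs are explored by depth-first search, in the manner of Krivelevich and Sudakov [13].

Throughout, $\Delta$ is sufficiently large. Put
$$\varepsilon=\Delta^{-1/10},\quad n=\lceil\Delta^{5/2}\rceil,\quad p=\frac{(1-\varepsilon)\Delta}{n},\quad L=\lceil\Delta^{3/5}\rceil,\quad s=L\Delta,$$
and let $G=G(n,p)$. With probability $1-o(1)$, both of the following hold.

**(A)** $G$ has maximum degree at most $\Delta$.

**(B)** Every two disjoint sets of $s$ vertices are joined by an edge.

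Indeed, by Chernoff's bound, (A) fails with probability at most $ne^{-\Omega(\varepsilon^2\Delta)}=o(1)$. Property (B) fails with probability at most $n^{2s}e^{-ps^2}=o(1)$, since $ps\sim\Delta^{1/10}$.

Call a partition of $[n]$ *admissible* if it has at most $(1-10\varepsilon)\Delta^2$ blocks, each of size at most $L$. For such a partition, *twin paths of order $t$* are paths $a_1,\dots,a_t$ and $b_1,\dots,b_t$ in $G$ such that $a_i$ and $b_i$ are distinct vertices of one block, and different indices use different blocks.

**Lemma 9.** Fix an admissible partition. The probability that (A) holds and there are no twin paths of order $2s$ is at most $\exp(-\Delta^{27/10}/4)$.

*Proof.* A *pair* means a two-element subset of a block. Let $N$ be the number of pairs. By the Cauchy–Schwarz inequality and $\Delta^2/n\le\varepsilon$,
$$2N\ge\frac{n^2}{(1-10\varepsilon)\Delta^2}-n\ge(1+9\varepsilon)\frac{n^2}{\Delta^2}\ge\Delta^3. \tag{1}$$
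Put $h=\lceil\varepsilon N\rceil$ and $p_0=p^2(1-p)^{L^2}$. Since $pL^2=O(\Delta^{-3/10})$ is less than $\varepsilon$,
$$p_0\ge(1-\varepsilon)^3\Delta^2/n^2. \tag{2}$$

**The search.** Each pair is *new*, *active* or *finished*. Initially all pairs are new. The active pairs form a stack, and each pair receives an order when it is pushed. All choices below follow a fixed deterministic rule.

If the stack is empty, push a new pair in either order. Otherwise, let $(a,b)$ be the top pair, lying in block $B$. An ordered pair $(a',b')$ in block $B'$ is *eligible* if:

1. $\{a',b'\}$ is new;
2. $B'$ contains no active pair;
3. no earlier query between $B$ and $B'$, in either direction, has succeeded;
4. $(a',b')$ has not yet been queried from $(a,b)$.

If an eligible ordered pair exists, *query* one by asking:

> Is the set of edges between $B$ and $B'$ exactly $\{aa',bb'\}$?

If so, the query succeeds and we push $(a',b')$. If no eligible ordered pair exists, pop $(a,b)$ and declare it finished.

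Repeat until the stack has $2s$ pairs or $h$ pairs are finished. At all times, the stack forms twin paths.

**Each query succeeds with conditional probability at least $p_0$.** First, no edge set is queried twice. The set $\{aa',bb'\}$ determines the two pairs involved. Queries go from active pairs to new pairs, and no pair becomes new again, so queries between two given pairs occur in only one direction. The order of the active pair is fixed, so rule 4 excludes a repeat.

Next, the edge sets between different pairs of blocks are independent, and each earlier answer concerns only one of them. By rule 3, all that is known about the edge set between $B$ and $B'$ is that it differs from certain sets other than $\{aa',bb'\}$. Conditioning on this cannot decrease the probability that it equals $\{aa',bb'\}$. The unconditional probability is at least $p_0$.

Extend the sequence of answers by artificial successes after the search stops. For every fixed $Q$, the number of successes among the first $Q$ answers then stochastically dominates $\operatorname{Bin}(Q,p_0)$.

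**The event in the lemma forces too few successes.** Suppose that (A) holds and there are no twin paths of order $2s$. Then the search stops with $h$ finished pairs, having pushed at most $h+2s$ pairs. Since $s=O(\Delta^{8/5})$ and $\varepsilon h\ge\Delta^{14/5}/2$, there are at most $(1+\varepsilon)h$ successful queries.

Consider the moment when a pair in block $B$ is finished. Rule 1 excludes at most $h+2s$ pairs. Rule 2 excludes at most $2s$ blocks. Rule 3 excludes at most $s$ blocks, because at most $L\Delta=s$ edges leave $B$. So rules 1–3 together exclude at most
$$h+2s+3sL^2\le2\varepsilon N$$
pairs. Here we used $sL^2=O(\Delta^{14/5})$ and $\varepsilon N\ge\Delta^{29/10}/2$.

Every other pair has been queried, in both orders, from the pair being finished. The search therefore makes at least
$$Q=\lceil2(1-2\varepsilon)Nh\rceil$$
queries. By (1) and (2),
$$\mu:=Qp_0\ge(1-2\varepsilon)(1+9\varepsilon)(1-\varepsilon)^3h\ge(1+3\varepsilon)h.$$
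Thus the first $Q$ answers contain at most $(1+\varepsilon)h\le(1-\varepsilon)\mu$ successes. By Chernoff's bound, this has probability at most
$$e^{-\varepsilon^2\mu/2}\le e^{-\varepsilon^3N/2}\le e^{-\Delta^{27/10}/4}.\qquad∎$$

There are at most $n^n=\exp(O(\Delta^{5/2}\log\Delta))$ admissible partitions. By Lemma 9 and the union bound, some graph $G$ satisfies (A) and (B) and has twin paths of order $2s$ for every admissible partition.

Colour this graph with at most $(1-12\varepsilon)\Delta^2$ colours. Split each colour class into blocks of size $L$ and at most one smaller block. The number of blocks is at most
$$(1-12\varepsilon)\Delta^2+n/L\le(1-10\varepsilon)\Delta^2,$$
so the partition is admissible.

Take twin paths $a_1,\dots,a_{2s}$ and $b_1,\dots,b_{2s}$. By (B), there is an edge $a_jb_i$ with $i\le s<j$. Then
$$a_i,\dots,a_j,b_i,\dots,b_j$$
is a repetitive path. Hence $\pi(G)>(1-12\varepsilon)\Delta^2=\Delta^2-12\Delta^{19/10}$. ∎

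## 7. Proof of Theorem 3

In a vertex ordering, edges $uv$ and $xy$ are *nested* if $u<x<y<v$. A *rainbow* is a set of pairwise nested edges. The queue number $\operatorname{qn}(G)$ equals the minimum, over all vertex orderings, of the largest size of a rainbow [10]. We use three known bounds:

- a graph with $m$ edges has queue number $O(\sqrt m)$ [8];
- a graph of treewidth at most $k$ has queue number at most $2^k-1$ [17];
- $\operatorname{qn}(H\boxtimes P)\le3\operatorname{qn}(H)+1$ for every graph $H$ and path $P$ [7, 18].

Take $H$, $Y$, $\mathcal N$ and $H_0$ from Section 3. By Lemma 5, $H_0$ has an ordering whose rainbows have size at most $k=O(\sqrt g)$.

For $A\in\mathcal N$, let $U_A$ be the union of the vertex sets of the components of $H-Y$ with neighbourhood $A$. Since $H[U_A]$ has treewidth at most 11, it has an ordering whose rainbows have size at most 2047. Replace each $x_A$ by $U_A$ in this ordering. This gives an ordering of $H$.

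Let $R$ be a rainbow in it. The sets $U_A$ occupy disjoint intervals, so all edges of $R$ avoiding $Y$ lie in one $U_A$. There are at most 2047 such edges.

For each $A$, at most $|A|\le26$ edges of $R$ join $U_A$ to $Y$, since the edges of a rainbow are vertex-disjoint. Keep one such edge for each $A$ that has one, and keep all edges of $R$ inside $Y$. Replacing each $U_A$ by $x_A$ turns the kept edges into a rainbow of $H_0$. Thus $|R|\le26k+2047$, and
$$\operatorname{qn}(G)\le3(26k+2047)+1=O(\sqrt g).$$

Conversely, for $n=\lfloor\sqrt g\rfloor$, the complete graph $K_n$ has Euler genus at most $g$ and queue number $\lfloor n/2\rfloor$. ∎
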